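\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs,fullpage}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wT}{\widetilde{\mathcal{T}}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fs}{\mathrm{fs}}
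\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Families beyond the spherical and ordinary cases]{$p$-adic families of cohomology classes beyond the spherical and ordinary cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loeffler, Rockwood and Zerbes showed that cohomology classes pushed forward from a reductive subgroup vary $p$-adically with the weight, assuming an open-orbit condition, good reduction at $p$, and ordinarity. We remove all three hypotheses. The interpolating class is integral. Its finite-slope part is a section of a coherent sheaf over the whole of weight space, including the boundary in characteristic $p$, and it recovers the classical classes in every slope, critical or not. As an application, special cycles on unitary Shimura varieties are interpolated in all the weights in which they exist.
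\end{abstract}

\maketitle

\section{Introduction}

Many Euler systems and $p$-adic $L$-functions are obtained by pushing forward a cohomology class along an embedding $\cH \hookrightarrow \cG$ of reductive groups. Building on \cite{Loe}, Loeffler, Rockwood and Zerbes \cite[Theorem 5.2.3]{LRZ} proved that these pushforwards, for varying algebraic weights, are the moments of one class in Iwasawa cohomology. Their theorem has three restrictions. A certain subgroup of $\cH$ must have an open orbit on a flag variety of $\cG$; the groups and the orbit must have good reduction at $p$; and only the ordinary parts of the classes are interpolated. Keeping the first two, Rockwood \cite{Roc} treated non-critical finite-slope families over small discs in weight space, with a full cyclotomic variable. Keeping the first and third, Liu and Sun \cite{LS} interpolated modular symbols for groups which are arbitrary at $p$.

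In this paper we remove all three restrictions. Theorem \ref{thm:ord} shows that the ordinary parts of the pushforwards, for all weights and all branching maps, are the moments of one class with coefficients in the measures on a space of orbits. So the lack of an open orbit does not obstruct interpolation; it only creates further $p$-adic variables. Our main result, Theorem \ref{mainthm}, also dispenses with ordinarity. To each family of branching maps it attaches an integral class whose specialisations are the classical classes themselves. This class defines a global section of a coherent sheaf on the spectral variety over the entire adic weight space, including its points of characteristic $p$, and the section determines the classical classes at all finite slopes, including critical ones. We retain the global conventions of \cite{LRZ}, namely a neat tame level and Axiom (SV5). Earlier work is discussed in Remark \ref{rmk:known}, and we finish with an application to special cycles, where there is no open orbit.

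\section{Cohomology with coefficients in function spaces}

\subsection{Setup}

Let $p$ be any prime. We fix the following data.
\begin{itemize}
\item $\cG$ is a connected reductive group over $\QQ$ satisfying (SV5): the rational points of its centre are discrete in the finite adelic points. We put $G = \cG(\Qp)$, and assume nothing about this group.
\item $Q = LN$ and $\bar Q = L\bar N$ are opposite parabolic subgroups of $G$. We write $\fg, \fn, \bar\fq$ for the Lie algebras of $G, N, \bar Q$.
\item $\eta$ is a central cocharacter of $L$, defined over $\Qp$, with strictly positive weights on $\fn$. We put $\tau = \eta(p)$ and $t = \tau^{-1}$.
\item $J = \bar N_0 L_0 N_0$ is an open compact subgroup with an Iwahori decomposition, such that the groups $N_r = \tau^r N_0 \tau^{-r}$ and $\bar N_r = \tau^{-r}\bar N_0 \tau^r$ decrease with $r$. (There are arbitrarily small such $J$.)
\item $K/\Qp$ is a finite extension splitting $\cG$, with ring of integers $\cO$.
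\end{itemize}
We write $Q_0 = L_0N_0$ and $\bar Q_0 = \bar N_0 L_0$, and for $r \ge 0$ we set
\[ J_r = J \cap \tau^{-r}J\tau^r = \bar N_r L_0 N_0, \qquad J^r = \tau^r J_r \tau^{-r} = \bar N_0 L_0 N_r. \]
Let $\Delta$ be the monoid generated by $J$ and $t$. All group actions and homomorphisms are continuous.

\subsection{Function spaces}

Let $W$ be a profinite $\cO$-module, or a Banach module, with an action of $L_0$. We inflate this action to $\bar Q_0$ and define
\[ C(W) = \{ f : J \to W \text{ continuous} : f(\bar q j) = \bar q f(j) \text{ for all } \bar q \in \bar Q_0,\ j \in J\}. \]
Restriction identifies $C(W)$ with the continuous functions $N_0 \to W$. Each $f$ extends uniquely to a function on $\bar N \tau^{\ZZ} J$ which is left-invariant under $\bar N\tau^{\ZZ}$. This set is stable under right multiplication by $\Delta$, so $\Delta$ acts on $C(W)$ by right translation. Explicitly,
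\begin{equation}\label{eq:t}
(t^r j f)(n) = f(\tau^r n \tau^{-r} j) \qquad (n \in N_0,\ j \in J).
\end{equation}
Thus $t^r j f$ determines, and is determined by, the restriction of $f$ to $J^r j$.

\begin{definition}
A \emph{coefficient module of level $r$} is a finitely generated $\cO$-submodule $M \subset C(W)$ stable under $J_r$ and $t$. For such an $M$ we put
\[ I_r(M) = \{ f \in C(W) : t^r j f \in M \text{ for all } j \in J \}. \]
\end{definition}

By \eqref{eq:t}, $I_r(M)$ is finitely generated over $\cO$ and stable under multiplication by the indicator function of any coset $J^r j$. It is contained in $I_{r+1}(M)$, and it is $\Delta$-stable because $t^r J t \subset J_r t^{r+1} J$.

For example, let $W$ be finite, and identify it with the functions in $C(W)$ that are constant on $N_0$. Then $N_0$ and $t$ act trivially on $W$, as does $\bar N_r$ for $r \gg 0$. So $W$ is a coefficient module of every large level, and $C(W) = \bigcup_r I_r(W)$.

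\subsection{Algebraic representations}

Choose over $K$ a maximal torus of $L$ and a Borel subgroup of $Q$ containing it. For any dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, and let $\pi : V_\lambda \to V_\lambda^N$ be the projection onto the highest eigenspace of $\eta$. By the Borel--Weil theorem, $v \mapsto (g \mapsto \pi(gv))$ identifies $V_\lambda$ with the $\bar Q$-equivariant polynomial functions $G \to V_\lambda^N$. This makes $V_\lambda$ a $\Delta$-submodule of $C(V_\lambda^N)$, on which $t$ acts as $p^{\langle \eta,\lambda\rangle}$ times the usual action of $\tau^{-1}$. In particular
\begin{equation}\label{eq:limit}
t^s \longrightarrow \pi \quad \text{on } V_\lambda \text{ as } s \to \infty.
\end{equation}

Let $V_{\lambda,\cO}$ be a $\Delta$-stable lattice, such as the functions mapping $J$ into a given $L_0$-stable lattice of $V_\lambda^N$. Let $\sigma$ be a finite free $\cO$-module on which $L_0$ acts through a finite quotient. As in the example above, $\sigma$ is a coefficient module of some level $r$. Hence so is
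\[ M = V_{\lambda,\cO} \otimes \sigma \subset C(\pi M). \]
We call such modules \emph{classical}. The elements of $I_r(M)$ are then locally algebraic functions. Taking $\sigma$ to be a permutation module amounts, by Shapiro's lemma, to shrinking the factor $L_0$ of the level group $J_r$.

\subsection{Cohomology of symmetric spaces}

Fix a neat tame level. For an open compact $U \subset G$, let $H^*(U,-)$ denote one of the three theories (without supports) of \cite[\S 2.4]{LRZ}. These are the Betti cohomology of the locally symmetric space $Y(U)$, the \'etale cohomology of the Shimura variety over $\overline\QQ$, and the \'etale cohomology of its canonical model over a ring of $S$-integers with $p \in S$, with any cyclotomic twist. In each case $Y(U') \to Y(U)$ is a Galois covering with group $U/U'$ when $U'$ is normal in $U$, and $H^q(U,M)$ is finite for finite $M$. For profinite $M$ we take the inverse limit over its finite quotients.

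\begin{proposition}\label{prop:complex}
There is a complex $C_\bullet$ of profinite $\Zp$-modules with $G$-action such that $\Hom_U(C_\bullet, M)$ computes $H^*(U,M)$ for all $U$ and all profinite $\Zp[[U]]$-modules $M$, compatibly with pullbacks, traces and translations. Over $\Zp[[U]]$ it is homotopy equivalent to a complex of finitely generated projective modules.
\end{proposition}

\begin{proof}
Each $Y(U)$ is \'etale over the quotient stack $[\varprojlim_U Y(U)/G]$. So an injective resolution $\mathcal I^\bullet$ of $\Qp/\Zp$ (or its twist) on this stack restricts to an injective resolution on each $Y(U)$. Let $C_q$ be the Pontryagin dual of the $p$-power torsion in the smooth $G$-module $\varinjlim_U \mathcal I^q(Y(U))$. For finite $M$ with Pontryagin dual $M^\vee$, Galois descent gives
\[ \Hom_U(C_\bullet, M) = \Hom_{Y(U)}(M^\vee, \mathcal I^\bullet). \]
The right side computes $H^*(U,M)$, since $M^\vee$ is locally constant and $\Qp/\Zp$ is divisible. This is natural in $M$ and compatible with translations and with Shapiro's lemma, hence with pullbacks and traces. It is also exact in $M$, so each $C_q$ is projective over $\Zp[[U]]$.

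A complex of injectives in a Grothendieck category is the sum of a contractible complex and one in which the cocycles are essential in each term \cite[Appendix B]{Kra}. Dually, $C_\bullet$ is homotopy equivalent to a complex $P_\bullet$ of projectives with $\Hom_U(P_q, M) = H^q(U,M)$ for all simple $M$. These groups are finite and there are finitely many simple $M$. So $P_q$ is finitely generated, by Nakayama's lemma. Using $P_\bullet$, we may now pass to inverse limits in $M$.
\end{proof}

\subsection{Hecke actions}

If $\delta \in \Delta$ acts on the coefficients, we let it act on cochains by $\delta\phi = \delta \circ \phi \circ \delta^{-1}$. The trace from level $U'$ to level $U$ is then $\tr \phi = \sum_{g \in U/U'} g\phi$. For a module with actions of $J_r$ and $t$, the element $t$ carries cochains of level $J_r$ to cochains of level $J_{r+1}$, and we define
\[ \cT\phi = \sum_{\bar n \in \bar N_r/\bar N_{r+1}} \bar n t \phi \qquad \text{at level } J_r. \]
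This is the operator $\cT'_\eta$ of \cite{LRZ}. We write $e = \lim_k \cT^{k!}$ for the associated idempotent.

\begin{lemma}\label{lem:hecke}
Let $M$ be a coefficient module of level $r$.
\begin{enumerate}[(i)]
\item The trace $H^*(J_{r+1},M) \to H^*(J_r,M)$ commutes with $\cT$, and is an isomorphism after applying $e$.
\item The map $\rho_r : H^*(J, I_r(M)) \to H^*(J_r, M)$ given by $\phi \mapsto t^r\phi$ commutes with $\cT$, and $\tr \circ \rho_{r+1} = \cT \circ \rho_r$ on $H^*(J,I_r(M))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition $\tr \circ\, t = \cT$ at level $J_r$. Since $t\bar N_s t^{-1} = \bar N_{s+1}$ for all $s$, we also have $t \circ \tr = \cT$ at level $J_{r+1}$, and $t^r \cT = \cT t^r$. All the assertions follow.
\end{proof}

\subsection{Iwasawa cohomology}

For a profinite $\cO[[L_0]]$-module $W$ we set
\[ eH^*_{\Iw}(Q_0, W) = \varprojlim_{W'} \varprojlim_{s \gg 0} eH^*(J_s, W'), \]
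where $W'$ runs over the finite quotients of $W$. For a closed subgroup $L' \subset L_0$ and $W = \cO[[L_0/L']]$, this is the anti-ordinary Iwasawa cohomology of level $L'N_0$ considered in \cite{LRZ}.

\begin{proposition}\label{prop:fg}
If $W$ is finite free over $\cO[[T_1,\dots,T_h]]$, with $L_0$ acting linearly, then $eH^q_{\Iw}(Q_0,W)$ is finitely generated over this ring.
\end{proposition}

\begin{proof}
Inverse limits of finite groups are exact, so $eH^*_{\Iw}(Q_0,-)$ has long exact sequences. It takes finite modules to finite modules, by Lemma \ref{lem:hecke}(i). Now use the topological Nakayama lemma and induction along the regular sequence $p, T_1, \dots, T_h$.
\end{proof}

\section{Branching laws in families}

Let $\cH \subset \cG$ be a reductive subgroup satisfying (SV5), with a compatible Shimura datum in the \'etale cases, and put $H = \cH(\Qp)$. We fix \emph{any} compact subgroup $\Gamma_H \subset H$ and \emph{any} $u \in G$, and we set
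\[ \Gamma = J \cap u^{-1}\Gamma_H u, \qquad X = \bar N_0 \backslash J/\Gamma. \]
The group $L_0$ acts on the profinite set $X$ on the left. In \cite{LRZ} one has $\Gamma_H = Q_H^0(\Zp)$, for a group $Q_H^0 = L_H^0N_H$ in which $N_H$ is the unipotent radical of a parabolic of $H$ and $L_H^0$ is a reductive subgroup of its Levi. The open-orbit condition of \emph{op.~cit.}\ makes $X$ a single $L_0$-orbit.

\subsection{Branching vectors}

A \emph{branching vector} is an element of $I_r(M)^\Gamma$, for a classical module $M$ of level $r$. For instance, each $\Gamma_H$-invariant $v \in V_\lambda$ gives, after scaling, a branching vector $u^{-1}v$. The space of such $v$ may have any dimension.

\begin{definition}\label{def:family}
A \emph{branching family} consists of
\begin{itemize}
\item a compact abelian $p$-adic Lie group $\fT$, with a homomorphism $\chi : \bar Q_0 \to L_0 \to \fT$;
\item a non-empty open compact set $\Omega = \bar Q_0\Omega\Gamma \subset J$, and a locally analytic map $b : \Omega \to \fT$ such that $b(\bar q j\gamma) = \chi(\bar q)b(j)$ for $\bar q \in \bar Q_0$ and $\gamma \in \Gamma$;
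\item a dominant weight $\nu$ and a non-zero $b_0 \in (V_{\nu,\cO})^\Gamma$ (for example $\nu = 0$ and $b_0 = 1$).
\end{itemize}
Given these, we put $\Lambda = \cO[[\fT]]$ and $\mathbf W = \Lambda \otimes \pi V_{\nu,\cO}$, with $\ell \in L_0$ acting as $[\chi(\ell)] \otimes \ell$. We define $\bff \in C(\mathbf W)^\Gamma$ by $\bff(j) = [b(j)] \otimes b_0(j)$ for $j \in \Omega$, and $\bff(j) = 0$ otherwise.
\end{definition}

Let $\kappa$ be a character of $\fT$ with values in a finite extension $K'/K$, and denote specialisation at $\kappa$ by a subscript. We call $\kappa$ \emph{classical}, of weight $\lambda$, if there is a classical module $M = V_{\lambda,\cO_{K'}} \otimes \sigma$ of some level $r$, with $\sigma$ of rank one, such that $\mathbf W_\kappa = \pi M$ and $\bff_\kappa \in I_r(M)$. We fix such a pair $(M,r)$ for each classical $\kappa$.

The next result shows that there are always enough families.

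\begin{proposition}\label{prop:families}
Let $b_0$ be as above, and let $b_i \in V_{\lambda_i}^\Gamma$ $(1 \le i \le l)$ be non-zero, where the $\lambda_i$ are characters of $L$. Rescale $b_1, \dots, b_l$ so that
\[ \Omega = \{ j \in J : b_1(j), \dots, b_l(j) \in \cO^\times\} \]
is non-empty. Then $b = (b_1,\dots,b_l)$ defines a branching family with $\fT = (\cO^\times)^l$. For all integers $k_i \ge 0$ and all finite-order characters $\psi$ of $\fT$, the character $\kappa(x) = \psi(x)\prod x_i^{k_i}$ is classical of weight $\lambda = \nu + \sum k_i\lambda_i$, and
\[ \bff_\kappa = 1_\Omega\, \psi(b) \cdot b_0 b_1^{k_1} \cdots b_l^{k_l}. \]
If $\Gamma_H \subset Q_H^0$ for a group $Q^0_H = L_H^0 N_H$ as above, the $b_i$ can be chosen so that their monomials span $u^{-1}(V_\lambda)^{Q_H^0}$ for every dominant character $\lambda$ of $L$.
\end{proposition}

\begin{proof}
The rescaling is possible because $J$ is Zariski-dense, and we take $\chi = (\lambda_1,\dots,\lambda_l)$. By Borel--Weil, $b_0\prod b_i^{k_i}$ lies in $V_\lambda$. The function $1_\Omega\psi(b)$ is locally constant, so it lies in $I_r(\sigma)$ for $\sigma = \psi\circ\chi$ and $r \gg 0$. Their product is integral-valued. Hence it lies in $I_r(M)$, if we use the lattice of integral-valued functions in $V_\lambda$.

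For the last claim, we need the algebra $\bigoplus_\lambda (V_\lambda)^{Q_H^0}$ to be finitely generated. It is the ring of invariants of $\bar N L^{\mathrm{der}} \times Q_H^0$ in $K[G]$. When a reductive group acts on a finitely generated algebra in characteristic $0$, the invariants of the unipotent radical of a parabolic are finitely generated \cite{HM}. Apply this to $\bar N \times N_H \subset G \times H$, and then take invariants of the reductive group $L^{\mathrm{der}} \times L_H^0$.
\end{proof}

\subsection{Mahler expansions}

Let $D$ be a commutative $\Zp$-algebra, complete and separated for a non-archimedean valuation satisfying $\val(xy) \ge \val(x) + \val(y)$, with $\val \ge v_p$ on $\Zp$. For a continuous function $F = \sum_{\bk} a_{\bk}\binom{x}{\bk}$ from $\Zp^m$ to $D$, and for $\epsilon > 0$, put
\[ w_\epsilon(F) = \inf_{\bk}\big(\val(a_{\bk}) - \epsilon|\bk|\big) \in [-\infty,\infty]. \]
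A $\Zp$-valued polynomial of degree $k$ has $w_\epsilon \ge -\epsilon k$. It follows that $w_\epsilon(FF') \ge w_\epsilon(F) + w_\epsilon(F')$. Lower bounds on $w_\epsilon$ are preserved by uniform limits.

For $a \in \{0,1\}$, we say that $\theta = \sum c_{\bk}x^{\bk} \in \Zp[[x_1,\dots,x_m]]$ has \emph{type $a$} if $v_p(c_{\bk}) \ge |\bk| - 1 + a$ for all $\bk \ne 0$. A series of type $1$ also has type $0$, and satisfies $w_1 \ge 0$.

\begin{lemma}\label{lem:mahler}
Suppose that $\epsilon' = 2^a\epsilon \le 1$.
\begin{enumerate}[(i)]
\item If $\val(y) \ge \epsilon$ and $\theta$ has type $a$, then $w_{\epsilon'}\big((1+y)^\theta\big) \ge 0$.
\item If the components of $\theta : \Zp^m \to \Zp^m$ have type $a$, then $w_{\epsilon'}(F\circ\theta) \ge w_\epsilon(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\val((1+y)^p - 1) \ge \min(2\val(y), \val(y) + 1)$. By induction on $k \ge 1$, this gives $\val((1+y)^{p^{k-1+a}} - 1) \ge k\epsilon'$. So $y_{\bk} = (1+y)^{c_{\bk}} - 1$ has valuation at least $|\bk|\epsilon'$. Now
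\[ (1+y)^{\theta(x)} = (1+y)^{c_0}\prod_{\bk \ne 0}\ \sum_{h \ge 0} y_{\bk}^h \binom{x^{\bk}}{h}, \]
and $\binom{x^{\bk}}{h}$ is a $\Zp$-valued polynomial of degree $h|\bk|$. Thus every term has $w_{\epsilon'} \ge 0$.

(ii) Apply (i) to the ring $\Zp[[y]]$, with $\val(\sum a_hy^h) = \min_h(v_p(a_h) + h\epsilon)$. Taking the coefficient of $y^h$ gives $w_{\epsilon'}\binom{\theta_i}{h} \ge -h\epsilon$ for each component $\theta_i$. Substitute this in $F\circ\theta = \sum_{\bk} a_{\bk}\prod_i\binom{\theta_i}{k_i}$.
\end{proof}

\subsection{Analytic functions}

Fix a branching family, and let $\fm$ be the Jacobson radical of $\Lambda$. A \emph{test ring} is a complete Noetherian Tate $\Lambda$-algebra $R$ having a ring of definition $R_0$, containing the image of $\Lambda$, such that $\fm R_0 = \varpi R_0$ for a topologically nilpotent unit $\varpi$ of $R$. Note that $p$ need not be invertible in $R$. We use the $\fm$-adic order as the valuation on $\Lambda$, and $\val(x) = \sup\{k : x \in \varpi^kR_0\}$ on $R$.

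Since $\bar Q_0\tau \subset \tau\bar Q_0$, the operators $\Ad(\bar Q_0)$ and $p^{-1}\Ad(\tau)$ on $\fg/\bar\fq \cong \fn$ generate the monoid $\bigcup_{k \ge 0} (p^{-1}\Ad\tau)^k\Ad(\bar Q_0)$. This is bounded, so it preserves a lattice $\fn_0 \cong \Zp^m$. We may multiply $\fn_0$ by any power of $p$; in particular we assume that $\exp(\fn_0)$ is a subgroup of $N_0$. Let $\cR$ be a set of representatives for $\exp(\fn_0)\backslash N_0$. For $f$ in $C(\mathbf W)$ or $C(\mathbf W\otimes_\Lambda R)$, put
\[ f^{(j)}(x) = f(\exp(x)j) \quad (j \in J,\ x \in \fn_0), \qquad w_\epsilon(f) = \min_{n \in \cR} w_\epsilon(f^{(n)}), \]
where we work coordinatewise in a basis of $\pi V_{\nu,\cO}$.

\begin{definition}
Let $\cA = \{f \in C(\mathbf W) : w_1(f) \ge 0\}$. For a test ring $R$, let $A_R$ be the closure of the $R$-span of $\cA$ with respect to $w_{1/2}$.
\end{definition}

Thus $\cA \cong \prod_{\cR}\prod_{\bk}\fm^{|\bk|}\mathbf W$ is profinite, and it maps continuously to $A_R$. Up to equivalence of norms, $A_R$ has an orthonormal basis given on each coset and in each coordinate by the functions $\varpi^{\lceil|\bk|/2\rceil}\binom{x}{\bk}$. Two choices of $\varpi$ differ by a unit in a common ring of definition. Hence $A_R$ is independent of $(R_0,\varpi)$, and $A_{R'} = A_R\mathbin{\hat\otimes}_R R'$ for every map $R \to R'$ of test rings.

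\begin{proposition}\label{prop:analytic}
If $\fn_0$ is replaced by $p^k\fn_0$ for $k \gg 0$, then $\cA$ is $\Delta$-stable and contains $\bff$. Moreover, for every test ring $R$, the monoid $\Delta$ acts continuously on $A_R$, and $t$ is a compact operator.
\end{proposition}

\begin{proof}
Write $j \in J$ as $\bar q\exp(y)n$, with $\bar q \in \bar Q_0$, $y \in \fn_0$ and $n \in \cR$. Decompose $\exp(\Ad(\bar q^{-1})x)\exp(y) = \bar q'(x)\exp(\theta(x))$ in the big cell $\bar QN$. Then
\[ f^{(j)}(x) = \bar q\,\bar q'(x)\cdot f^{(n)}(\theta(x)). \]
Here $\bar q'$ and $\theta$ are obtained by substituting $(\Ad(\bar q^{-1})x, y)$ in fixed convergent power series on $\fg\times\fn$, and $\Ad(\bar Q_0)$ is bounded. The linear part of $\theta$ is $y + (\Ad(\bar q^{-1})x \bmod \bar\fq)$, which is integral by the choice of $\fn_0$. Scaling $\fn_0$ by $p^k$ multiplies the terms of $\theta$ of degree $h$ in $(x,y)$ by $p^{k(h-1)}$. It multiplies those of any fixed analytic function of $\bar q'$ by $p^{kh}$.

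Let $\gamma_1, \gamma_2, \dots$ be a $\Zp$-basis of a torsion-free open pro-$p$ subgroup of $\fT$. By the previous paragraph, for $k$ large and independent of $j$, the map $\theta$ has type $0$, and the matrix entries of $\bar q'(x)$ on $\mathbf W$ are $\Lambda$-linear combinations of functions $\theta_0\prod_i[\gamma_i]^{\theta_i}$ with $\theta_0, \theta_1, \dots$ of type $1$. For $k$ large the coordinates of each $\bff^{(n)}$ have the same form, since $b$ and $b_0$ are locally analytic on the open compact set $\Omega$. As $[\gamma_i] - 1 \in \fm$, Lemma \ref{lem:mahler}(i) with $a = 0$ and $\epsilon = 1$ shows that these functions have $w_1 \ge 0$. In particular $\bff \in \cA$.

Lemma \ref{lem:mahler}(ii) with $a = 0$ now gives $w_\epsilon(f^{(j)}) \ge w_\epsilon(f)$ for all $j \in J$ and $\epsilon \le 1$. So $J$ preserves $w_\epsilon$. Next, $(tf)^{(n)}(x) = f^{(\tau n\tau^{-1})}(\Ad(\tau)x)$, and $\Ad(\tau)$ has type $1$. The same lemma with $a = 1$ gives
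\[ w_1(tf) \ge w_{1/2}(f) \ge w_1(f). \]
Hence $\Delta$ preserves $\cA$ and acts on $A_R$ by operators of norm at most $1$. The action is continuous, since it is so on $\cA$, whose span is dense. Finally, the part of $tf$ with $|\bk| \ge h$ has $w_{1/2} \ge w_{1/2}(f) + h/2$. So $t$ is a limit of operators of finite rank.
\end{proof}

From now on we fix such a lattice $\fn_0$. It does not depend on $R$, which is why our constructions will be global on weight space.

\section{Norm-compatible families}

\subsection{Pushforward from \texorpdfstring{$H$}{H}}

We suppose given a class
\[ z \in H^i_{\Iw}(\Gamma_H,\cO) = \varprojlim_{U_H \supset \Gamma_H} H^i(U_H,\cO), \]
such as the identity class (if $\Gamma_H$ is open) or an Eisenstein class. By Shapiro's lemma, $H^i_{\Iw}(\Gamma',\cO) = H^i(U_H,\cO[[U_H/\Gamma']])$ for any compact $\Gamma'$ and any open compact $U_H \supset \Gamma'$. If $\Gamma''$ is open in $\Gamma'$, pullback from $\Gamma'$ to $\Gamma''$ is induced by
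\begin{equation}\label{eq:pullback}
\cO[[U_H/\Gamma']] \to \cO[[U_H/\Gamma'']], \qquad [1] \mapsto \sum_{\gamma \in \Gamma'/\Gamma''}[\gamma].
\end{equation}

Let $g \in G$, let $U \subset G$ be open compact, and let $M$ be a profinite $\cO[[U]]$-module. Put $U_H = H \cap gUg^{-1}$, acting on $M$ through $h \mapsto g^{-1}hg$. The embedding of $\cH$, followed by translation by $g$, gives a pushforward $H^i(U_H,M) \to H^{d}(U,M)$ as in \cite[\S 3]{Loe} and \cite[\S 4.3]{LRZ}. Here $d = i + c$, where $c$ is the real codimension defined there; we suppress cyclotomic twists. Pushforward is natural in $M$ and compatible with composition.

\begin{definition}
For $v \in M$ fixed by $U \cap g^{-1}\Gamma_Hg$, we define $z_g(U,v) \in H^d(U,M)$ as follows. Pull $z$ back to $\Gamma' = \Gamma_H \cap U_H$, apply the map $\cO[[U_H/\Gamma']] \to M$ sending $[1]$ to $v$, and push forward.
\end{definition}

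If $v$ is the image of a highest-weight vector under a branching map of algebraic representations, the second step is the moment map for $H$ followed by that branching map. So these classes include those of \cite[\S 4.3]{LRZ}.

The class $z_g(U,v)$ is additive in $v$ and natural in $M$. Compatibility with composition, together with \eqref{eq:pullback} in the second case, gives
\begin{align}
\delta\cdot z_g(U,v) &= z_{g\delta^{-1}}(\delta U\delta^{-1},\delta v), \label{eq:translate}\\
\tr z_g(U',v) &= z_g\Big(U,\sum\nolimits_\gamma\gamma v\Big). \label{eq:trace}
\end{align}
In \eqref{eq:translate}, $\delta \in G$ is any element acting on the coefficients. In \eqref{eq:trace}, $U' \subset U$ and $\gamma$ runs over $(U \cap g^{-1}\Gamma_Hg)/(U' \cap g^{-1}\Gamma_Hg)$.

\subsection{The distribution relation}

\begin{definition}\label{def:xi}
For a coefficient module $M$ of level $r$ and $f \in I_r(M)^\Gamma$, we set
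\[ \xi_r(f) = \sum_{g \in \Gamma\backslash J/J^r} z_{ug\tau^r}\big(J_r,\ t^rg^{-1}f\big) \in H^d(J_r,M). \]
\end{definition}

For classical $M$, these are the classes that we wish to interpolate.

\begin{remark}
Every individual class $z_{ug\tau^r}(J_r,v)$, with $g \in J$ and $v \in M$, is of this form. Indeed, let $\varphi$ be the function supported on $J^r$ with $t^r\varphi = v$, and take $f = \sum\gamma g\varphi$, summed over $\gamma \in \Gamma/(\Gamma \cap gJ^rg^{-1})$. As $u$ is arbitrary, no pushforward class of level $J_r$ is excluded.
\end{remark}

\begin{theorem}\label{thm:dist}
For $f \in I_r(M)^\Gamma$ we have $\xi_r(f) = \rho_r(z_u(J,f))$. Consequently
\[ \tr \xi_{r+1}(f) = \cT\cdot\xi_r(f). \]
\end{theorem}

\begin{proof}
Let $I' \subset I_r(M)$ be the $J^r$-submodule of functions supported on $J^r$. For $g \in J$ put $\varphi_g = 1_{J^r}\cdot g^{-1}f \in I'$. This is fixed by $J^r \cap g^{-1}\Gamma g$, and $\gamma g\varphi_g = 1_{J^r(\gamma g)^{-1}}\cdot f$ for $\gamma \in \Gamma$. Therefore
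\[ f = \sum_{g \in \Gamma\backslash J/J^r}\ \sum_{\gamma \in \Gamma/(\Gamma \cap gJ^rg^{-1})}\gamma g\varphi_g. \]
By \eqref{eq:trace}, and \eqref{eq:translate} with $\delta = g$, we obtain
\[ z_u(J,f) = \sum_{g \in \Gamma\backslash J/J^r}\tr z_{ug}(J^r,\varphi_g). \]
Represent $z_{ug}(J^r,\varphi_g)$ by a cocycle $\phi$ with values in $I'$. Then $\tr\phi = \sum_{n \in N_0/N_r}n\phi$. By \eqref{eq:t}, $t^r$ kills $nI'$ unless $n \in N_r$. So $t^r\tr\phi = t^r\phi$, and by \eqref{eq:translate} this represents $z_{ug\tau^r}(J_r,t^r\varphi_g)$. Since $t^r\varphi_g = t^rg^{-1}f$, the first formula follows. The second then follows from Lemma \ref{lem:hecke}(ii).
\end{proof}

\section{Moment maps}

\subsection{The ordinary case}

Let $W$ be a finite quotient of the $L_0$-module $\cO[[X]]$, and let $f_W \in C(W)^\Gamma$ send $j$ to the image of $[j]$. By Theorem \ref{thm:dist}, the classes $\cT^{-s}e\,\xi_s(f_W)$ for $s \gg 0$ are compatible under traces. They are also compatible as $W$ varies. So they define a class
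\[ \xi^{\ord} \in eH^d_{\Iw}\big(Q_0,\cO[[X]]\big). \]

For any profinite $W$, an element $f \in C(W)^\Gamma$ is an $L_0$-equivariant function on $X$. Integrating it gives a map $\cO[[X]] \to W$, and we write $f_*$ for the induced map on Iwasawa cohomology. If $W$ is finite, then $f_*\xi^{\ord} = (\cT^{-s}e\,\xi_s(f))_s$ by naturality.

Now let $M$ be classical of level $r$. For each $k$, the inclusion $\pi M/p^k \to M/p^k$ commutes with $t$, and with $J_s$ for $s \gg 0$. Applying it, taking the trace from $J_s$ to $J_r$, and passing to the limit in $k$, we obtain the \emph{moment map}
\[ \mom_M : eH^d_{\Iw}(Q_0,\pi M) \longrightarrow eH^d(J_r,M). \]

\begin{theorem}\label{thm:ord}
For every classical $M$ of level $r$, and every branching vector $f \in I_r(M)^\Gamma$, we have
\[ \mom_M\big(f_*\xi^{\ord}\big) = \cT^{-r}e\cdot\xi_r(f). \]
\end{theorem}

\begin{proof}
Fix $k$, and let $\bar f \in C(\pi M/p^k)$ be the reduction of $f$. By \eqref{eq:limit}, the element $t^sjf = t^{s-r}(t^rjf)$ of $M$ tends to $\pi(t^rjf) = f(j)$, uniformly in $j \in J$. On the other hand, $t^sj\bar f$ is the constant $\bar f(j)$ for $s \gg 0$. Comparing the sums in Definition \ref{def:xi} term by term, we see that for $s \gg 0$ the class $\xi_s(f) \bmod p^k$ is the image of $\xi_s(\bar f)$ under $\pi M/p^k \to M/p^k$. Apply $\cT^{-s}e$ and take the trace to $J_r$. By Theorem \ref{thm:dist}, this gives the required identity modulo $p^k$.
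\end{proof}

Combining this with Proposition \ref{prop:fg}, we obtain:

\begin{corollary}\label{cor:ord}
For every branching family, the class $\bff_*\xi^{\ord}$ lies in the finitely generated $\Lambda$-module $eH^d_{\Iw}(Q_0,\mathbf W)$, and its moment at each classical $\kappa$ is $\cT^{-r}e\cdot\xi_r(\bff_\kappa)$.
\end{corollary}

\subsection{Finite-slope sheaves}

Fix a branching family, and put
\[ \cB = \{ f \in \cA : f_\kappa \in I_r(M) \text{ for every classical } \kappa\}, \]
where $(M,r)$ is the pair attached to $\kappa$. By Proposition \ref{prop:analytic}, this is a profinite $\Lambda[\Delta]$-module containing $\bff$. So we may define
\[ \xi_{\bff} = z_u(J,\bff) \in H^d(J,\cB). \]

Let $\sW$ be the analytic locus of $\Spa(\Lambda,\Lambda)$. It is quasi-compact, and consists of the rigid-analytic character space of $\fT$ together with a boundary in characteristic $p$. Let $\sY$ be the affine line over $\sW$, with coordinate $T$. If $a_1,\dots,a_h$ generate $\fm$, the rational subsets $\{|a_1|,\dots,|a_h| \le |a_i| \ne 0\}$ cover $\sW$, and their rings of functions are test rings. So $\sY$ has a basis of affinoid opens $\Spa R$ with $R$ a test ring.

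Choose a complex $P_\bullet$ of finitely generated projective $\Zp[[J]]$-modules homotopy equivalent to $C_\bullet$. Transporting $\cT$ along the equivalence gives an endomorphism $\wT$ of $\Hom_J(P_\bullet,-)$, natural in the $\Delta$-module of coefficients. It has the form
\begin{equation}\label{eq:lift}
(\wT\phi)(x) = \sum_{\bar n \in \bar N_0/\bar N_1}\bar nt\cdot\phi(x_{\bar n}) \qquad (x \in P_q),
\end{equation}
with $x_{\bar n} \in P_q$ independent of $\phi$. The module $E_R^q = \Hom_J(P_q,A_R)$ is a summand of a finite power of $A_R$. By \eqref{eq:lift} and Proposition \ref{prop:analytic}, $\wT$ is compact on it.

\begin{lemma}
The assignment $\Spa R \mapsto E_R^q/(1 - T\wT)E^q_R$ is a coherent sheaf $\sC^q$ on $\sY$. Its pullback to any test ring over $\sY$ is given by the same formula.
\end{lemma}

\begin{proof}
By compactness, $T\wT$ is the sum of an operator $S$ of norm less than $1$ and an operator factoring through some $R^h$. Hence $1 - T\wT = (1 - FF')(1 - S)$, with $F' : E_R^q \to R^h$ and $F : R^h \to E_R^q$, and with $1 - S$ invertible. The map $F'$ identifies the cokernel of $1 - FF'$ with that of $1 - F'F$ on $R^h$. This finite presentation commutes with base change.
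\end{proof}

Let $\sB^q \subset \sC^q$ be the subsheaf generated by the global sections coming from $\Hom_J(P_q,\cB)$. It is coherent, since test rings are Noetherian. These sheaves form complexes.

\begin{definition}
Let $\sM$ and $\sM^{\an}$ be the degree $d$ cohomology sheaves of $\sB^\bullet$ and $\sC^\bullet$ respectively. We write $\xi^{\fs}_{\bff} \in H^0(\sY,\sM)$ for the image of $\xi_{\bff}$.
\end{definition}

\begin{remark}
Both sheaves are coherent, and $T$ acts on them as $\cT^{-1}$. Their supports are the associated spectral varieties. Where slope decompositions exist, $\sM^{\an}$ is the bounded-slope part of $H^d(J,A_R)$. It is thus the sheaf of overconvergent cohomology with coefficients in analytic functions; compare \cite{JN} for distributions. The sheaf $\sM$ is a modification of it which admits moment maps at critical points too.
\end{remark}

A \emph{classical point} is a point $y = (\kappa,\alpha^{-1}) \in \sY(K')$, with $K'/K$ finite, $\kappa$ classical and $\alpha \in K'^\times$ arbitrary. A subscript $\alpha$ will denote the generalised $\alpha$-eigenspace of $\cT$ or $\wT$, and $e_\alpha$ the projection onto it. Write $A_\kappa$ and $E_\kappa^q$ for the modules attached to the test ring $\kappa : \Lambda \to K'$. Let $B_\kappa \subset A_\kappa$ be the $K'$-span of the image of $\cB$. It lies in the finite-dimensional space $I_r(M)[1/p]$.

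The pullback of $\sC^q$ to $K'[T]/(1 - \alpha T)^h$ is $E_\kappa^q/(\wT - \alpha)^h$. By Riesz theory \cite{Ser}, for $h \gg 0$ this is the finite-dimensional summand $(E_\kappa^q)_\alpha$. We obtain a map of complexes from the stalk $\sC_y^\bullet$ to $(E_\kappa^\bullet)_\alpha$. It sends the section given by $\phi \in \Hom_J(P_q,\cB)$ to $e_\alpha\phi_\kappa$, so it carries $\sB^\bullet_y$ into $\Hom_J(P_\bullet,B_\kappa)_\alpha$.

\begin{definition}
The \emph{moment map} at the classical point $y$ is the composite
\[ \mom_y : \sM_y \longrightarrow H^d(J,B_\kappa)_\alpha \longrightarrow H^d(J,I_r(M))[1/p]_\alpha \xrightarrow{\ \cT^{-r}\rho_r\ } H^d(J_r,M)[1/p]_\alpha. \]
\end{definition}

\subsection{Twist-compatibility}

We can now state the main result. Recall that $p$, $Q$, $\cH$, $\Gamma_H$ and $u$ are subject to no local conditions.

\begin{theorem}\label{mainthm}
For every branching family, the class $\xi_{\bff} \in H^d(J,\cB)$ and the section $\xi_{\bff}^{\fs}$ of the coherent sheaf $\sM$ on $\sY$ have the following properties.
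\begin{enumerate}[(i)]
\item For every classical $\kappa$ we have $\rho_r\big((\xi_{\bff})_\kappa\big) = \xi_r(\bff_\kappa)$ in the integral cohomology $H^d(J_r,M)$.
\item For every classical point $y = (\kappa,\alpha^{-1})$, of any slope, we have
\[ \mom_y\big(\xi_{\bff}^{\fs}\big) = \cT^{-r}e_\alpha\cdot\xi_r(\bff_\kappa). \]
\item The natural map $\sM \to \sM^{\an}$ is an isomorphism near every classical point of small slope. Here small slope means that
\[ v_p(\alpha) < h_\beta := (\langle\beta^\vee,\lambda\rangle + 1)\langle\eta,\beta\rangle \]
for all simple roots $\beta$ not in $L$, where $\lambda$ is the weight of $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Specialisation is a $\Delta$-equivariant map $\cB \to I_r(M)$. By naturality it sends $\xi_{\bff}$ to $z_u(J,\bff_\kappa)$, so (i) follows from Theorem \ref{thm:dist}. The first two arrows defining $\mom_y$ send $\xi^{\fs}_{\bff}$ to $e_\alpha z_u(J,\bff_\kappa)$. Since $\rho_r$ commutes with $\cT$, (ii) follows from (i).

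For (iii) we show that $\sB^q_y = \sC^q_y$ for all $q$. By Nakayama's lemma, it is enough to show that every $\phi \in (E_\kappa^q)_\alpha$ takes values in $B_\kappa$. We first show that its values are locally algebraic, by the usual argument with Verma modules (compare \cite{Urb}).

Let $F \in A_\kappa$. Its Mahler coefficients decay exponentially. By Amice's theorem \cite{Ami}, $F$ is therefore analytic on discs of a fixed radius, and each of its derivatives is bounded in terms of its norm. Let $F^\flat$ be the highest-weight coordinate of $F$, viewed as a function on $\bar N\tau^{\ZZ}J$. Let $\fg\otimes K'$ act on such functions by the derivative $\partial$ of left translation; this commutes with $\Delta$. Then $F^\flat$ has weight $-\lambda$ and is killed by the negative root vectors. For a simple root $\beta$, with root vector $Y_\beta$, put
\[ \Theta_\beta F = \partial(Y_\beta)^{\langle\beta^\vee,\lambda\rangle + 1}F^\flat. \]
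This vanishes if $\beta$ is a root of $L$, because $F$ takes values in $V_\lambda^N \otimes \sigma$.

Suppose $\beta$ is not a root of $L$. The function $\Theta_\beta F$ is the image of a singular vector in the Verma module of lowest weight $-\lambda$, so it is left-invariant under $\bar N$, as $F^\flat$ is. Since $\Ad(\tau)Y_\beta = p^{\langle\eta,\beta\rangle}Y_\beta$, it satisfies $(\Theta_\beta F)(\tau^{-1}g) = p^{h_\beta}(\Theta_\beta F)(g)$. Now $Jt \subset \bar N\tau^{-1}J$. So the $J$-invariant continuous seminorm $\|F\|_\beta = \sup_J|\Theta_\beta F|$ satisfies $\|tF\|_\beta \le p^{-h_\beta}\|F\|_\beta$. For a cochain put $\|\phi\|_\beta = \sup_{x \in P_q}\|\phi(x)\|_\beta$. Then \eqref{eq:lift} gives
\[ \|\wT\phi\|_\beta \le p^{-h_\beta}\|\phi\|_\beta. \]
The only eigenvalue of $\wT$ on the finite-dimensional space $(E_\kappa^q)_\alpha$ is $\alpha$, and $|\alpha| > p^{-h_\beta}$. Hence the seminorm vanishes on this space.

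Thus any value $F$ of any $\phi \in (E_\kappa^q)_\alpha$ is killed by all the $\Theta_\beta$. These relations, with the lowest-weight relations, present the finite-dimensional module $V_\lambda^\vee$ \cite[\S 21.4]{Hum}. So there is a $\fg$-equivariant map from $V_\lambda^\vee$ to functions, sending the lowest-weight vector to $F^\flat$, and hence $(V_\lambda^N)^\vee$ to the coordinates of $F$. Evaluating at $j \in J$ gives a vector $v \in V_\lambda$, and Taylor's formula shows that $F(gj) = \pi(gv)$ for $g$ near $1$. By compactness of $J$, it follows that $F \in I_s(M)[1/p]$ for some $s \ge r$. One $s$ works for all $\phi$ and all their values, since $P_q$ is finitely generated and $(E_\kappa^q)_\alpha$ is finite-dimensional.

By \eqref{eq:lift} and the equality $(\bar N_0t)^s = \bar N_0t^s$, the values of $\wT^s\phi$ lie in the $K'$-span of $\bar N_0M$. As $\wT$ is bijective on $(E_\kappa^q)_\alpha$, it only remains to check that $M \subset B_\kappa$. The function $\bff_\kappa$ is non-zero, because the polynomial $b_0$ cannot vanish on the open set $\Omega$. So for some $j \in J$, the function $t^rj\bff_\kappa$ is a non-zero element of $M \cap B_\kappa$. But $M[1/p] = V_\lambda\otimes\sigma$ is irreducible under $J_r$, so $M \subset B_\kappa$.
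\end{proof}

\begin{remark}
Iwasawa cohomology is computed in \cite[\S 2.7]{LRZ} using measures on $J/Q_0$. One might therefore hope for a version of (ii) with coefficients in locally analytic distributions. This is false in critical slope. Take $\cG = \cH = \GL_2$ and $z = 1$, with $J$ the Iwahori subgroup and $\tau = \operatorname{diag}(p,1)$. The class $\xi_0(1) = 1 \in H^0(J,K)$ has eigenvalue $\alpha = p$. However, $H^0$ with coefficients in distributions vanishes. Indeed, the arithmetic groups contain elements acting on $J/Q_0 \cong \Zp$ by non-zero translations, and the Amice transform shows that no non-zero distribution is invariant under such a translation.
\end{remark}

\begin{remark}\label{rmk:known}
These results are related to earlier work as follows.
\begin{itemize}
\item Assume the hypotheses of \cite{LRZ}, with open-orbit representative $u_0$. Take $J = G(\Zp) \cap \tau^{-1}G(\Zp)\tau$, $\Gamma_H = Q_H^0(\Zp)$ and $u = u_0\tau$. By \cite[Lemma 4.4.1]{Loe} we have $J = \bar Q_0\Gamma$, so the sum defining $\xi_r$ has one term. Sending $\bar q\gamma$ to the class of $\bar q$ defines a branching family $b$, with $\fT$ the group $\mathfrak S$ of \cite{LRZ}. In their notation, take $\sigma = \cO[L(\Zp)/L_{r+1}]$ and $f = (tu_0^{-1}\mathrm{br}_\lambda)\cdot[b]$. Shapiro's lemma identifies $\xi_r(f)$ with $\xi^{[\lambda]}_{G,r+1}$, and $\bff_*\xi^{\ord}$ with $\cT\xi_{G,\infty}$. Thus Theorem \ref{thm:ord} specialises to \cite[Theorem 5.2.3]{LRZ}, and our use of \eqref{eq:limit} follows their proof. Likewise Theorem \ref{thm:dist} extends the norm relation of \cite[Proposition 4.5.2]{Loe}.

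\item The idea of interpolating branching maps by invariant analytic functions is due to Greenberg and Seveso \cite{GS}. It was developed for general open orbits by Rockwood \cite{Roc}; see also \cite{BDGJW}. Rockwood also constructs Abel--Jacobi maps in families, which we do not consider here.

\item The boundary of weight space in characteristic $p$ goes back to Coleman and was studied in \cite{AIP}. Modules defined by the decay of Mahler coefficients were used in \cite{LWX, JN, Gul} to study eigenvarieties near it. Our modules $\cA$ and $A_R$, and the estimates for them, are modelled on these works.
\end{itemize}
The new points are the removal of the open orbit, the extension of the classes to all of $\sW$ for arbitrary $G$, and the sheaf $\sM$ with its moment maps in critical slope. We do not compute the Euler factors relating the classes $\xi_r(f)$ to classes of level prime to $p$, and we make no non-vanishing claims.
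\end{remark}

\section{Applications}

\subsection{Spherical pairs}

By Remark \ref{rmk:known}, Theorem \ref{mainthm} applies to every situation covered by \cite{LRZ}. These include Beilinson--Flach elements and the classes for $\GSp_4$, $\GSp_4\times\GL_2$ and $\GSp_4\times\GL_2\times\GL_2$ in \S 7 of \emph{op.~cit.} In each case the classes of Iwahori level are interpolated by a single section over the whole of $\sY$, with no restriction on the slope.

\subsection{Special cycles on unitary Shimura varieties}

Take an imaginary quadratic field in which $p$ splits, and let $\cG$ be the unitary group of a Hermitian space of signature $(n-1,1)$ over it. Let $\cH$ be the pointwise stabiliser of a positive-definite subspace of dimension $a$, where $2 \le a \le n/2$. Then $G = \GL_n(\Qp)$ and $H = \{1_a\}\times\GL_{n-a}(\Qp)$. We take $Q$ to be the upper-triangular Borel and $J$ its Iwahori subgroup, with $K = \Qp$, $\Gamma_H = \GL_{n-a}(\Zp)$, $u = 1$ and $z = 1$.

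The $\xi_r(f)$ are then classes of Kudla's special cycles of codimension $a$, with coefficients. For $n = 2a$ they lie in the arithmetic middle degree; these are the cycles used in the arithmetic theta lifting of \cite{LL}. The open-orbit condition fails, since the ratio $g_{11}/g_{12}$ of matrix entries is a non-constant $H$-invariant rational function on $\bar Q\backslash G$. (For special divisors on Picard modular surfaces, where Loeffler's formalism applies, see \cite{Iud}.) By the interlacing rule, $V_\lambda^H \ne 0$ exactly when
\begin{equation}\label{eq:weights}
\lambda = (\lambda_1,\dots,\lambda_a,0,\dots,0,-\mu_a,\dots,-\mu_1), \qquad \lambda_1 \ge \dots \ge \lambda_a \ge 0,\quad \mu_1 \ge \dots \ge \mu_a \ge 0.
\end{equation}

\begin{theorem}
There is a branching family with $\fT = (\Zp^\times)^{2a}$, and with $\chi : L_0 \to \fT$ surjective, for which all the weights \eqref{eq:weights}, and their twists by finite-order characters of $\fT$, are classical. Hence Corollary \ref{cor:ord} and Theorem \ref{mainthm} interpolate the corresponding special cycles over a $2a$-dimensional space of weights. If $n = 2a$, this is the full weight space of $\cG$.
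\end{theorem}

\begin{proof}
For $1 \le i \le a$, let $b_i(g)$ be the top left $i\times i$ minor of $g$, and let $b_{a+i}(g)$ be the top right $i\times i$ minor of $g^{-1}$. Right multiplication by $H$ changes neither the first $a$ columns of $g$ nor the first $a$ rows of $g^{-1}$, so these functions are $H$-invariant. They are left-invariant under $\bar N$. Their weights are $(1,\dots,1,0,\dots,0)$ and $(0,\dots,0,-1,\dots,-1)$ respectively, with $i$ non-zero entries. These weights freely generate the monoid \eqref{eq:weights}, and define a surjection $L_0 \to (\Zp^\times)^{2a}$ which is an isomorphism if $n = 2a$. All the minors equal $\pm1$ at the point $g \in N_0$ with $g^{-1} = 1 + \sum_{i \le a}E_{i,n+1-i}$, where $E_{i,j}$ denotes an elementary matrix. Now apply Proposition \ref{prop:families} with $b_0 = 1$.
\end{proof}

\end{document}
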